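\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The jump type SDE for self-similar Markov processes]{An Elementary Treatment of the Jump Type SDE\\ for Positive Self-Similar Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"oring and Barczy showed that positive self-similar Markov processes without upward jumps, together with their extensions from zero, are described by a well-posed jump type SDE. We give a short proof of their theorem. One estimate for an explicit convex function yields both pathwise uniqueness and convergence of the Euler scheme. The power martingales of the solution then yield the strong Markov property, self-similarity and the Lamperti exponent.
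\end{abstract}

\maketitle

\section{Introduction}

Lamperti's representation describes a positive self-similar Markov process (pssMp) only while it stays away from zero. D\"oring and Barczy \cite{DB} found a stochastic differential equation (SDE) which, in the absence of upward jumps, also starts the process at zero and continues it after a visit there. Their proof that the SDE is well-posed and produces the right process is long. The aim of this note is to prove the whole theorem from It\=o's formula, elementary martingale theory and the classical moment problem.

\subsection{Lamperti's representation and the point zero}\label{sec:lamperti}

We follow the terminology of \cite{DB}. A \emph{non-negative self-similar Markov process} of index $1$ is a strong Markov family $\{Z^{(z)},z\geq0\}$ of c\`adl\`ag processes in $[0,\infty)$, with $Z^{(z)}_0=z$, such that
\begin{equation}\label{scaling}
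 \big(a^{-1}Z^{(z)}_{at}\big)_{t\geq0}\ \text{ has the law of }\ Z^{(z/a)},\qquad a>0,\ z\geq0 .
\end{equation}
It is a \emph{pssMp} if zero is absorbing. Other indices are obtained by taking powers. We write $T_0$ for the first hitting time of zero and $Z^\dag$ for $Z$ stopped at $T_0$. A killed L\'evy process equals $-\infty$ from its lifetime $\zeta$ on, and $\ee^{-\infty}=0$.

Lamperti's theorem (\cite[Theorem 4.1]{L}, see also \cite[Theorem 13.1]{K}) states the following. Let $X$ be a pssMp of index $1$ started from $1$, and put
\begin{equation}\label{clock}
 I_s:=T_0\wedge\inf\Big\{t\geq0:\int_0^t\frac{\dd w}{X_w}\geq s\Big\},\qquad \eta_s:=\log X_{I_s},\qquad s\geq0 .
\end{equation}
Then $I_s$ is finite, $\eta$ is a possibly killed L\'evy process, and $I_s=\int_0^s\ee^{\eta_w}\,\dd w$. One calls $\eta$ the \emph{Lamperti transformed L\'evy process} of $X$.

This description ends at $T_0$ and does not cover the starting point zero. For the general theory of entrance from zero we refer to Caballero and Chaumont \cite{CC}, and for recurrent extensions to Fitzsimmons \cite{F} and Rivero \cite{R}. None of that theory is needed here.

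\subsection{The squared Bessel process as a guide}\label{sec:example}

The basic example is the solution of $\dd Z_t=\delta\,\dd t+2\sqrt{Z_t}\,\dd B_t$ with $\delta>0$. It already shows the two ideas of the proof.

First, the difference $D$ of two solutions with the same starting point is a local martingale with $\dd\langle D\rangle_t\leq4|D_t|\,\dd t$. If $\phi(0)=\phi'(0)=0$ and $\phi''(x)=1/(\eps+|x|)$, then It\=o's formula gives $E\phi(D_t)\leq2t$ for every $\eps>0$. But $\phi(x)\to\infty$ as $\eps\downarrow0$ unless $x=0$, so $D=0$.

Secondly, the generator sends $x^n$ to a multiple of $x^{n-1}$. The conditional moments of $Z_{S+t}$ given the past at a stopping time $S$ are therefore homogeneous polynomials in $(Z_S,t)$. Once the moments are known to determine the law, this says that $Z$ is strong Markov and self-similar.

\subsection{Earlier work on the equation}

In \cite{DB}, pathwise uniqueness is proved by the method of Yamada and Watanabe \cite{YW}, as adapted to jumps by Fu and Li \cite{FL} and Dawson and Li \cite{DL}. Existence passes through truncation, interlacing, tightness, a martingale problem and the Yamada--Watanabe theorem. The Markov property requires further results on martingale problems, and the L\'evy process is identified by reconstructing the driving noises on an enlarged probability space. Li and Pu \cite{LP} gave a much shorter proof of uniqueness, valid for a wider class of equations. They also prove existence, again through interlacing, tightness and martingale problems, and they do not treat the other assertions. As far as we know, \cite{LP} combined with the relevant parts of \cite{DB} is the simplest earlier proof. The argument below uses none of the approximation, compactness or representation results just listed.

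Several of its ingredients are known. The two properties \eqref{square} and \eqref{order} of the jump coefficient are those used in \cite{DB,LP}, and the first half of the proof of Lemma \ref{lem:convex} is a regularized form of \cite[Lemma 3.1]{LP}. Our test function is an explicit variant of the Yamada--Watanabe functions. For related logarithmic functionals see Champagnat and Jabin \cite{CJ}. Constructing solutions of non-Lipschitz equations by Euler's method goes back to Yamada \cite{Y}. It was carried out by Zhao \cite{Z} for non-decreasing jump coefficients, a condition that fails here, and rates of convergence appear in \cite{GR,LT}. The moment formula and its determinacy are due to Bertoin and Yor \cite{BY}. Barczy and D\"oring \cite{BD} later derived them from the SDE, taking the theorem of \cite{DB} as given.

What we add is an estimate that tolerates the discretization error for this non-monotone coefficient, and the observation that the moment calculation can be used to prove the rest of the theorem.

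\section{Results}

\subsection{The jump type SDE and its well-posedness}

Let $\xi$ be a L\'evy process with triplet $(\gamma,\sigma^2,\Pi)$, where $\Pi$ is carried by $(-\infty,0)$, killed at rate $q\geq0$. By \cite[Theorem 25.17]{S}, for $\lambda>0$ we have $E\,\ee^{\lambda\xi_t}=\ee^{t\Psi(\lambda)}$ with the finite Laplace exponent
\begin{equation}\label{LK}
 \Psi(\lambda)=-q+\gamma\lambda+\frac{\sigma^2\lambda^2}{2}
 +\int_{-\infty}^0\big(\ee^{\lambda u}-1-\lambda u\one_{\{|u|\leq1\}}\big)\,\Pi(\dd u).
\end{equation}
Fix a stochastic basis $(\Omega,\cG,(\cG_t)_{t\geq0},P)$ satisfying the usual conditions. Suppose it carries a $(\cG_t)$-Brownian motion $B$ and $(\cG_t)$-Poisson random measures $\cN$ on $(0,\infty)^2\times(-\infty,0)$ and $\cM$ on $(0,\infty)^2$, all independent, with intensities $\cN'=\dd s\,\dd r\,\Pi(\dd u)$ and $\cM'=q\,\dd s\,\dd r$. The equation of \cite{DB} is
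\begin{equation}\label{sde}
\begin{split}
 Z_t&=z+\Psi(1)\,t+\sigma\int_0^t\sqrt{Z_s}\,\dd B_s
 -\int_0^t\!\int_0^\infty\one_{\{rZ_{s-}\leq1\}}Z_{s-}\,(\cM-\cM')(\dd s,\dd r)\\
 &\quad+\int_0^t\!\int_0^\infty\!\int_{-\infty}^0\one_{\{rZ_{s-}\leq1\}}Z_{s-}(\ee^u-1)\,(\cN-\cN')(\dd s,\dd r,\dd u),\qquad t\geq0 .
\end{split}
\end{equation}
Solutions are c\`adl\`ag and $(\cG_t)$-adapted. A solution is \emph{strong} if it is adapted to the augmented filtration of $(B,\cN,\cM)$. \emph{Pathwise uniqueness} means that, on any such basis, two solutions with the same noises and starting point are indistinguishable.

\begin{thm}[D\"oring and Barczy \cite{DB}]\label{thm:main}
Assume that $\Psi(1)=\log E(\ee^{\xi_1};\zeta>1)>0$.
\begin{itemize}
 \item[(a)] For each $z\geq0$, equation \eqref{sde} has a non-negative strong solution $Z^{(z)}$, and pathwise uniqueness holds among non-negative solutions.
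 \item[(b)] The family $\{Z^{(z)},z\geq0\}$ is a non-negative self-similar Markov process of index $1$.
 \item[(c)] The family $\{(Z^{(z)})^\dag,z\geq0\}$ is a pssMp of index $1$. Its Lamperti transformed L\'evy process has triplet $(\gamma,\sigma^2,\Pi)$ and killing rate $q$.
\end{itemize}
\end{thm}

\subsection{An application to the start from zero}

In \cite{DB}, convergence as $z\downarrow0$ is deduced from a limit theorem for semimartingales. Here it comes out of the uniqueness proof, with a rate.

\begin{corollary}\label{cor:zero}
In the setting of Theorem \ref{thm:main}, let $c:=\Psi(2)-2\Psi(1)$. Then
\[
 E\sup_{t\leq T}\big|Z^{(z)}_t-Z^{(0)}_t\big|^2\leq2z^2+8cTz,\qquad z,T\geq0 .
\]
In particular, $Z^{(z)}$ converges in law to $Z^{(0)}$ in the Skorokhod topology as $z\downarrow0$.
\end{corollary}

\section{Proofs}

We begin by merging the two jump integrals. Let $N$ have an atom $(s,r,1-\ee^u)$ for each atom $(s,r,u)$ of $\cN$, and an atom $(s,r,1)$ for each atom $(s,r)$ of $\cM$. This is a Poisson random measure with intensity $N'=\dd s\,\dd r\,\nu(\dd v)$. Here $\nu$ is the measure on $(0,1]$ obtained by adding $q\delta_1$ to the image of $\Pi$ under $u\mapsto1-\ee^u$. Put $b:=\Psi(1)$ and $\kappa:=\int v^2\,\nu(\dd v)<\infty$. Subtracting $\lambda\Psi(1)$ from \eqref{LK} gives
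\begin{equation}\label{psi}
 \Psi(\lambda)=b\lambda+\frac{\sigma^2}{2}\lambda(\lambda-1)+\int\big((1-v)^\lambda-1+\lambda v\big)\,\nu(\dd v).
\end{equation}
In particular, $c=\Psi(2)-2\Psi(1)=\sigma^2+\kappa$.

For $x\in\R$ and $r>0$ let $g(x,r):=x^+\one_{\{rx\leq1\}}$. For a real-valued adapted c\`adl\`ag process $U$ define
\[
 \Phi(U)_t:=bt+\sigma\int_0^t\sqrt{U_{s-}^+}\,\dd B_s-\int_0^t\!\int_0^\infty\!\int_{(0,1]}v\,g(U_{s-},r)\,(N-N')(\dd s,\dd r,\dd v).
\]
For non-negative $Z$, equation \eqref{sde} reads $Z=z+\Phi(Z)$. We first solve this equation on the whole real line and check the sign afterwards.

Two properties of $g$ are needed:
\begin{gather}
 \int_0^\infty\big(g(x,r)-g(y,r)\big)^2\,\dd r=|x^+-y^+|\leq|x-y|,\label{square}\\
 x\mapsto x-v\,g(x,r)\ \text{ is non-decreasing for all }r>0,\ v\in(0,1].\label{order}
\end{gather}
For $x\geq y>0$, the integral in \eqref{square} is $(x-y)^2/x+y^2(1/y-1/x)=x-y$, and for $x>0\geq y$ it is $x^2/x=x$. The map in \eqref{order} equals $(1-v)x$ on $[0,1/r]$ and $x$ elsewhere.

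We also have $(\sqrt{x^+}-\sqrt{y^+})^2\leq|x-y|$. So the integrals in $\Phi(U)$ are locally square integrable martingales. By the It\=o isometry and Doob's inequality, $D:=\Phi(U)-\Phi(V)$ satisfies
\begin{equation}\label{doob}
 E\sup_{s\leq t\leq T}|D_t-D_s|^2\leq4c\int_s^TE|U_w-V_w|\,\dd w,\qquad 0\leq s\leq T.
\end{equation}
We abbreviate $\|U\|_T:=\int_0^TE|U_w|\,\dd w$.

Finally, we record the form of It\=o's formula \cite[Theorem II.5.1]{IW} that will be used. For a convex $F\in C^2(\R)$, let $R_F(x,h):=F(x+h)-F(x)-F'(x)h\geq0$. If $\dd X_s=\beta\,\dd s+H_s\,\dd B_s+\iint J_s(r,v)\,(N-N')(\dd s,\dd r,\dd v)$, then
\begin{equation}\label{ito}
 F(X_t)-\int_0^t\Big[\beta F'(X_{s-})+\tfrac12F''(X_{s-})H_s^2+\iint R_F\big(X_{s-},J_s(r,v)\big)\,\dd r\,\nu(\dd v)\Big]\dd s
\end{equation}
is a local martingale, provided the time integral is finite. This will be evident in each application.

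\medskip

The main obstacle in part (a) is the following. By \eqref{order}, the difference of two solutions never jumps across zero, but the difference of two approximate solutions may do so. The next lemma allows for this by adding an arbitrary error $k$ to the jump $h$. For $0<\eps<1$ let
\[
 \phi_\eps(x):=(\eps+|x|)\log\Big(1+\frac{|x|}{\eps}\Big)-|x|,\qquad\text{so that}\qquad\phi_\eps''(x)=\frac1{\eps+|x|}.
\]
This function is non-negative, convex and $C^2$. Since $y\log y-y\geq-1$ for $y\geq0$, we have
\begin{equation}\label{lower}
 \phi_\eps(x)\geq|x|\log(1/\eps)-1 .
\end{equation}

\begin{lemma}\label{lem:convex}
If $x(x+h)\geq0$, then for every $k\in\R$,
\[
 R_{\phi_\eps}(x,h+k)\leq\frac{2h^2}{\eps+|x|}+\frac{k^2}{\eps}.
\]
\end{lemma}

\begin{proof}
Write $R=R_{\phi_\eps}$. For $\theta\in[0,1]$, the hypothesis gives $|x+\theta h|\geq(1-\theta)|x|$, and hence $\eps+|x+\theta h|\geq(1-\theta)(\eps+|x|)$. By Taylor's formula,
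\[
 R(x,h)=h^2\int_0^1\frac{1-\theta}{\eps+|x+\theta h|}\,\dd\theta\leq\frac{h^2}{\eps+|x|}.
\]
The function $R(x,\cdot)$ has second derivative at most $1/\eps$, so
\[
 R(x,h+k)+R(x,h-k)\leq2R(x,h)+k^2/\eps.
\]
Now drop the non-negative term $R(x,h-k)$.
\end{proof}

This leads to the estimate on which both uniqueness and existence rest.

\begin{lemma}\label{lem:key}
Let $U,V$ be adapted and c\`adl\`ag, let $x,y\in\R$, and put $X:=x+\Phi(U)$ and $Y:=y+\Phi(V)$. Then, for $t\leq T$ and $0<\eps<1$,
\[
 \log(1/\eps)\,E|X_t-Y_t|\leq\phi_\eps(x-y)+1+2cT+\frac{2c}{\eps}\big(\|X-U\|_T+\|Y-V\|_T\big).
\]
\end{lemma}

\begin{proof}
Let $D:=X-Y$ and $\rho:=|X-U|+|Y-V|$. We apply \eqref{ito} to $\phi_\eps(D)$, with $\beta=0$, and bound the integrand. All processes in the next three displays are evaluated at $s-$. The Brownian term satisfies
\[
 \frac{\sigma^2}{2}\,\phi_\eps''(D)\big(\sqrt{U^+}-\sqrt{V^+}\big)^2\leq\frac{\sigma^2}{2}\,\frac{|D|+\rho}{\eps+|D|}\leq\frac{\sigma^2}{2}\Big(1+\frac\rho\eps\Big).
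\]
The jump coefficient of $D$ is $-v[g(U,r)-g(V,r)]=h+k$, where
\[
 h:=-v\big[g(X,r)-g(Y,r)\big],\qquad k:=v\big[g(X,r)-g(U,r)\big]-v\big[g(Y,r)-g(V,r)\big].
\]
By \eqref{order}, $D(D+h)\geq0$. By \eqref{square}, the integrals of $h^2$ and $k^2$ against $\dd r\,\nu(\dd v)$ are at most $\kappa|D|$ and $2\kappa\rho$, respectively. Lemma \ref{lem:convex} therefore gives
\[
 \iint R_{\phi_\eps}(D,h+k)\,\dd r\,\nu(\dd v)\leq2\kappa\Big(1+\frac\rho\eps\Big).
\]
So the whole integrand is at most $2c(1+\rho/\eps)$. Since $\phi_\eps\geq0$, localization and Fatou's lemma yield
\[
 E\phi_\eps(D_t)\leq\phi_\eps(x-y)+2cT+\frac{2c}{\eps}\|\rho\|_T .
\]
Combining this with \eqref{lower} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:unique}
If $X=x+\Phi(X)$ and $Y=y+\Phi(Y)$, then $E|X_t-Y_t|\leq|x-y|$ for all $t\geq0$. In particular, pathwise uniqueness holds for \eqref{sde}.
\end{proposition}

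\begin{proof}
Take $U=X$ and $V=Y$ in Lemma \ref{lem:key}, divide by $\log(1/\eps)$, and let $\eps\downarrow0$. The right-hand side tends to $|x-y|$. If $x=y$, then $X$ and $Y$ are c\`adl\`ag modifications of each other, and so they are indistinguishable.
\end{proof}

Next we apply the same lemma to two Euler approximations.

\begin{proposition}\label{prop:exist}
For every $z\geq0$, equation \eqref{sde} has a non-negative strong solution.
\end{proposition}

\begin{proof}
\textbf{Step 1 (the Euler scheme):} Define $X^n$ by
\[
 X^n=z+\Phi(U^n),\qquad U^n_t:=X^n_{\lfloor nt\rfloor/n}.
\]
For $s\in(j/n,(j+1)/n]$ we have $U^n_{s-}=X^n_{j/n}$, so this is an explicit recursion in $j$. Thus $X^n$ is adapted to the augmented filtration of the noises.

Fix $T>0$. We use \eqref{doob} with $V=0$, for which $\Phi(V)_t=bt$. By induction over the intervals, $m_n:=\sup_{t\leq T}E|X^n_t|$ is finite. Moreover,
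\[
 m_n\leq z+bT+\sqrt{4cTm_n}\leq z+bT+2cT+m_n/2,
\]
so $m_n\leq m:=2(z+bT)+4cT$. On a single interval of the scheme, \eqref{doob} then gives $E|X^n_t-U^n_t|\leq b/n+\sqrt{4cm/n}$ for $t\leq T$. Hence
\begin{equation}\label{consistent}
 \|X^n-U^n\|_T\to0\qquad\text{as }n\to\infty.
\end{equation}

\textbf{Step 2 (convergence):} Lemma \ref{lem:key} and \eqref{consistent} show that
\[
 \limsup_{n,l\to\infty}\,\sup_{t\leq T}E|X^n_t-X^l_t|\leq\frac{1+2cT}{\log(1/\eps)}
\]
for every $\eps\in(0,1)$, so the left-hand side is zero. With \eqref{consistent} we get $\|U^n-U^l\|_T\to0$, and then $E\sup_{t\leq T}|X^n_t-X^l_t|^2\to0$ by \eqref{doob}. As $T$ was arbitrary, there is a c\`adl\`ag process $Z$, adapted to the augmented filtration of the noises, such that $E\sup_{t\leq T}|X^n_t-Z_t|^2\to0$ for all $T$. By \eqref{consistent} again, $\|U^n-Z\|_T\to0$. So \eqref{doob} lets us pass to the limit in $X^n=z+\Phi(U^n)$, and $Z=z+\Phi(Z)$.

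\textbf{Step 3 (non-negativity):} Apply \eqref{ito} to $Z$ with $F(x)=(x^-)^3$. At a point $x\leq0$, both noise coefficients vanish. From a point $x>0$, jumps land in $[0,\infty)$, where $F=F'=F''=0$. Only the drift term remains, so $F(Z_t)-b\int_0^tF'(Z_s)\,\dd s$ is a local martingale started from $0$. Because $F'\leq0$, it is at least $F(Z_t)\geq0$. A non-negative local martingale started from $0$ vanishes identically, and hence $Z\geq0$.
\end{proof}

Everything else will be read off from one family of martingales. From now on $Z=Z^{(z)}$, and $0^0=1$. For integers $n\geq1$ and $v\in[0,1]$, Taylor's formula gives $0\leq(1-v)^n-1+nv\leq n(n-1)v^2/2$. By \eqref{psi},
\begin{equation}\label{growth}
 0<\Psi(n)\leq Kn^2,\qquad K:=b+c.
\end{equation}

\begin{lemma}\label{lem:mart}
For $\lambda=1$ and for every real $\lambda\geq2$, the process
\[
 M^{(\lambda)}_t:=Z_t^\lambda-\Psi(\lambda)\int_0^tZ_s^{\lambda-1}\,\dd s,\qquad t\geq0,
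\]
is a martingale.
\end{lemma}

\begin{proof}
The equation itself shows that $M^{(1)}$ is a local martingale. For $\lambda\geq2$, apply \eqref{ito} with $F(x)=|x|^\lambda$. At $Z_{s-}=x>0$, the integrand is
\[
 b\lambda x^{\lambda-1}+\frac{\sigma^2}{2}\lambda(\lambda-1)x^{\lambda-1}+\frac1x\,x^\lambda\int\big((1-v)^\lambda-1+\lambda v\big)\,\nu(\dd v)=\Psi(\lambda)x^{\lambda-1}
\]
by \eqref{psi}. At $x=0$, both the integrand and $\Psi(\lambda)x^{\lambda-1}$ vanish. So $M^{(\lambda)}$ is a local martingale.

Fix $T$, and for integers $n\geq0$ let $C_n$ be the supremum of $EZ_S^n$ over stopping times $S\leq T$. Then $C_0=1$, and localization and Fatou's lemma give $C_n\leq z^n+\Psi(n)TC_{n-1}$. Thus all $C_n$ are finite. It follows that the variables $M^{(\lambda)}_S$, $S\leq T$, are bounded in $L^2$, and so $M^{(\lambda)}$ is a martingale.
\end{proof}

\begin{proposition}\label{prop:markov}
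The family $\{Z^{(z)},z\geq0\}$ is strong Markov and satisfies \eqref{scaling}.
\end{proposition}

\begin{proof}
\textbf{Step 1 (conditional moments):} Define polynomials by
\[
 p_0:=1,\qquad p_n(x,t):=x^n+\Psi(n)\int_0^tp_{n-1}(x,s)\,\dd s .
\]
By induction, $p_n$ is homogeneous of degree $n$, and $0\leq p_n(x,t)\leq n!\,(x+Kt)^n$ for $x,t\geq0$. For the upper bound, the induction step follows from \eqref{growth}:
\[
 p_n(x,t)\leq x^n+Kn^2(n-1)!\int_0^t(x+Ks)^{n-1}\,\dd s=x^n+n!\big((x+Kt)^n-x^n\big).
\]
Let $S$ be a bounded stopping time and $A\in\cG_S$. Optional stopping of $M^{(n)}$ gives
\[
 E(Z_{S+t}^n;A)=E(Z_S^n;A)+\Psi(n)\int_0^tE(Z_{S+s}^{n-1};A)\,\dd s,\qquad t\geq0.
\]
This is the recursion that defines $p_n$, so by induction
\begin{equation}\label{moments}
 E(Z_{S+t}^n\mid\cG_S)=p_n(Z_S,t),\qquad n\geq0 .
\end{equation}

\textbf{Step 2 (strong Markov property):} Let $P_t(x,\cdot)$ be the law of $Z^{(x)}_t$. It is weakly continuous in $x$ by Proposition \ref{prop:unique}, so $P_t$ is a kernel. By \eqref{moments} with $S=0$, its moments are $p_n(x,t)$. A probability measure with moments $\mu_n$ is determined by them if $\sum\mu_n\theta^n/n!$ has positive radius of convergence \cite[Theorem 30.1]{B}. By Step 1, this applies to $P_t(x,\cdot)$.

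According to \eqref{moments}, a regular conditional law of $Z_{S+t}$ given $\cG_S$ almost surely has the same moments as $P_t(Z_S,\cdot)$. Therefore
\[
 P(Z_{S+t}\in\cdot\mid\cG_S)=P_t(Z_S,\cdot)\qquad\text{almost surely}.
\]
For a general stopping time $S$, apply this to $S\wedge j$ on $\{S\leq j\}$ and let $j\to\infty$. This proves the strong Markov property, with transition kernels $P_t$.

\textbf{Step 3 (self-similarity):} The process $(a^{-1}Z^{(z)}_{at})_{t\geq0}$ is Markov and starts from $z/a$. Its transition law from $x$ over time $t$ has moments $a^{-n}p_n(ax,at)=p_n(x,t)$, so it equals $P_t(x,\cdot)$. Hence this process has the law of $Z^{(z/a)}$.
\end{proof}

It remains to identify the L\'evy process. For this we stop the same martingales at the times \eqref{clock}.

\begin{proposition}\label{prop:lamperti}
The family $\{(Z^{(z)})^\dag,z\geq0\}$ is a pssMp of index $1$, and its Lamperti transformed L\'evy process has the law of $\xi$.
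\end{proposition}

\begin{proof}
Stopping at $T_0$ preserves the strong Markov property and commutes with scaling, so $Z^\dag$ is a pssMp. (It is also quasi-left-continuous, as some texts require, since it jumps only at atoms of $N$.) Take $z=1$, and define the finite stopping times $I_s$ and the possibly killed L\'evy process $\eta$ by \eqref{clock} with $X=Z^\dag$. Like $Z$, the process $\eta$ has no upward jumps. So it has a finite Laplace exponent $\Theta$ on $(0,\infty)$, that is, $E\,\ee^{\lambda\eta_s}=\ee^{s\Theta(\lambda)}$.

Let $\lambda\geq2$. Since $Z_{I_w}=\ee^{\eta_w}$ and $\dd I_w=\ee^{\eta_w}\dd w$, a change of variables gives
\[
 \int_0^{I_s}Z_w^{\lambda-1}\,\dd w=\int_0^s\ee^{\lambda\eta_w}\,\dd w .
\]
By Lemma \ref{lem:mart} and monotone convergence, as $t\to\infty$,
\[
 EZ^\lambda_{t\wedge I_s}=1+\Psi(\lambda)\,E\int_0^{t\wedge I_s}Z_w^{\lambda-1}\,\dd w\ \nearrow\ 1+\Psi(\lambda)\int_0^s\ee^{w\Theta(\lambda)}\,\dd w<\infty .
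\]
The same statement for $2\lambda$ shows that the variables $Z^\lambda_{t\wedge I_s}$, $t\geq0$, are bounded in $L^2$. They converge almost surely to $\ee^{\lambda\eta_s}$, and consequently
\[
 \ee^{s\Theta(\lambda)}=1+\Psi(\lambda)\int_0^s\ee^{w\Theta(\lambda)}\,\dd w,\qquad s\geq0 .
\]
Differentiating at $s=0$ gives $\Theta(\lambda)=\Psi(\lambda)$ for all $\lambda\geq2$. A finite measure on $\R$ is determined by its Laplace transform on any open interval where that transform is finite. So the laws of $\eta_1$ and $\xi_1$ agree on $\R$, and hence also at $-\infty$. Thus $\eta$ and $\xi$ have the same killing rate and the same triplet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) consists of Propositions \ref{prop:unique} and \ref{prop:exist}, part (b) is Proposition \ref{prop:markov}, and part (c) is Proposition \ref{prop:lamperti}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
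Proposition \ref{prop:unique} gives $\|Z^{(z)}-Z^{(0)}\|_T\leq Tz$. Now apply \eqref{doob} to the identity $Z^{(z)}-Z^{(0)}=z+\Phi(Z^{(z)})-\Phi(Z^{(0)})$.
\end{proof}

\end{document}
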